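\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\eps{\varepsilon}
\def\bO{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Liouville theorem for fully nonlinear conformally invariant equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $\sigma_k$-Yamabe equation, and a class of concave equations containing it, in an arbitrary convex domain of $\RR^n$ with the Neumann boundary condition. We prove that a positive solution exists only if the domain is a cone, and that it is then a standard bubble centered at a vertex. The subcritical equations have no positive solution. Nothing is assumed about the smoothness of the domain or the behavior of the solution at infinity. The method of moving spheres, which does not apply in such domains, is replaced by a strong maximum principle for a function of two points.
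\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a non-empty open convex subset of $\RR^n$, $n\ge3$, and let $1<p\le\frac{n+2}{n-2}$. We are concerned with classifying the positive solutions of
\begin{equation}\label{Eq:Main}
f(\lambda(A^u))=u^{p-\frac{n+2}{n-2}},\quad \lambda(A^u)\in\Gamma\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\lambda(A^u)$ is the vector of eigenvalues of the conformal Hessian
\[
A^u=w\nabla^2w-\tfrac12|\nabla w|^2I,\qquad w=u^{-\frac2{n-2}},
\]
which represents the Schouten tensor of the metric $u^{\frac4{n-2}}|dx|^2$. The equation is conformally invariant when $p=\frac{n+2}{n-2}$. Solutions are locally Lipschitz on $\bO$ and are understood in the viscosity sense (see Definition \ref{Def:Sol}). This includes classical solutions in $C^2(\Omega)\cap C^1(\bO)$. Writing $f_i=\partial f/\partial\lambda_i$, we impose the following conditions throughout.
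\begin{enumerate}[(i)]
\item $\Gamma$ is an open convex symmetric cone with vertex at the origin, and
\begin{equation}\label{Eq:f1}
\Gamma_n:=\{\lambda:\lambda_i>0\text{ for all }i\}\subset\Gamma\subset\{\lambda:\lambda_1+\dots+\lambda_n>0\}.
\end{equation}
\item $f\in C^1(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, and
\begin{equation}\label{Eq:f2}
f(\tfrac12,\dots,\tfrac12)=1,\qquad f=0\text{ on }\partial\Gamma .
\end{equation}
\item $f$ is elliptic:
\begin{equation}\label{Eq:f3}
f_i>0\text{ in }\Gamma\text{ for all }i.
\end{equation}
\item There is a constant $c_0\in(0,1]$ such that
\begin{equation}\label{Eq:f4}
\lambda_i^2f_i(\lambda)\ge c_0\,\lambda_j^2f_j(\lambda)\quad\text{whenever }\lambda\in\Gamma_n\text{ and }\lambda_i\ge\lambda_j .
\end{equation}
\end{enumerate}

Condition \eqref{Eq:f4} holds with $c_0=1$ if $1/f(\lambda_1^{-1},\dots,\lambda_n^{-1})$ is concave on $\Gamma_n$. Thus, up to a normalizing factor, \eqref{Eq:f1}--\eqref{Eq:f4} hold for $f=(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\le l<k\le n$, on $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Here $\sigma_j$ are the elementary symmetric functions and $\sigma_0=1$. The case $l=0$, $p=\frac{n+2}{n-2}$ is the $\sigma_k$-Yamabe equation, and $k=1$ gives $-\Delta u=\frac{n(n-2)}4u^p$.

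For $\Omega=\RR^n$ the classification is due to Gidas and Spruck \cite{GS} and Caffarelli, Gidas and Spruck \cite{CGS} when $k=1$. For fully nonlinear equations it is due to Li and Li \cite{LL05}, after work of Viaclovsky \cite{V} and Chang, Gursky and Yang \cite{CGY}. Li, Nguyen and Wang \cite{LNW} treated entire $C^{1,1}$ solutions. For half-spaces we refer to Li and Li \cite{LL06}, Chu, Li and Li \cite{CLL} and Wei \cite{W}.

In other convex domains the known results concern the Laplacian and its quasilinear relatives. Finite energy solutions in convex cones were classified by Lions, Pacella and Tricarico \cite{LPT} and by Ciraolo, Figalli and Roncoroni \cite{CFR}. Results in cones without the energy assumption are in Chen, Dai, Gui and Luo \cite{CDGL}, and manifolds with non-negative Ricci curvature and convex boundary are studied in \cite{JLi,Crit,Sub}. Convexity cannot be dropped, by the examples of Clapp and Pacella \cite{CP}.

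For $k\ge2$ the problem has, to our knowledge, been open in every convex domain which cannot be reduced to $\RR^n$ by reflections, such as a circular cone or a wedge of angle $2\pi/3$. The method of moving spheres needs many inversions preserving $\Omega$, while the integral methods used for $k=1$ rest on a divergence structure which a general $f$ does not have.

We solve this problem for all convex domains. Our tool is the quantity
\[
q(x,y)=\frac{w(y)-w(x)}{|x-y|\sqrt{w(x)w(y)}},\qquad Q(x)=\sup_{y\in\bO\setminus\{x\}}q(x,y).
\]
Suppose $x$ and $y$ are inverse points for a sphere of radius $r$, with $x$ inside. Then $q(x,y)\le1/r$ says exactly that the Kelvin transform of $u$ in this sphere is at most $u$ at $y$. A bound for $Q$ therefore compares $u$ with its Kelvin transforms for all centers at once, and it makes sense in any domain. For solutions, $Q$ is locally bounded (Lemma \ref{Lem:Super}).

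\begin{theorem}[Strong maximum principle]\label{Thm:SMP}
Let $u$ be a positive solution of \eqref{Eq:Main}. Suppose that, for some open ball $B$ meeting $\bO$,
\begin{equation}\label{Eq:Quiet}
\sup_{\bO\cap\partial B}Q<\sup_{\bO\cap\overline B}Q .
\end{equation}
Then $p=\frac{n+2}{n-2}$, and there exist $x_0\in\bO$ and $a>0$ such that $\Omega$ is a cone with vertex $x_0$ and
\begin{equation}\label{Eq:Bubble}
u(x)=\Big(\frac{2a}{a^2+|x-x_0|^2}\Big)^{\frac{n-2}2}.
\end{equation}
\end{theorem}

We regard $\RR^n$ as a cone with vertex at any point. We will show that every solution satisfies \eqref{Eq:Quiet} for some ball. This gives our main result.

\begin{theorem}[Liouville theorem]\label{Thm:Liouville}
Let $n\ge3$, let $\Omega\subset\RR^n$ be a non-empty open convex set, and let $(f,\Gamma)$ satisfy \eqref{Eq:f1}--\eqref{Eq:f4}.
\begin{enumerate}[(i)]
\item If $1<p<\frac{n+2}{n-2}$, then \eqref{Eq:Main} has no positive solution.
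\item If $p=\frac{n+2}{n-2}$, then \eqref{Eq:Main} has a positive solution if and only if $\Omega$ is a cone. In that case the solutions are exactly the functions \eqref{Eq:Bubble}, where $a>0$ and $x_0$ is a vertex of $\Omega$.
\end{enumerate}
\end{theorem}

In particular:

\begin{corollary}
Let $1\le k\le n$ and let $\Omega$ be a convex domain with non-empty $C^1$ boundary. If $\sigma_k(\lambda(A^u))=1$, $\lambda(A^u)\in\Gamma_k$ has a positive solution in $\Omega$ with $\partial_\nu u=0$, then $\Omega$ is a half-space.
\end{corollary}

The new content of Theorem \ref{Thm:Liouville} lies in the fully nonlinear equations on domains other than $\RR^n$ and the half-space. For $C^2$ solutions on $\RR^n$, the theorem of \cite{LL05} needs neither concavity nor \eqref{Eq:f4}. We do not know whether these assumptions can be removed here.

Our proof draws on the doubling of variables of Ishii and Lions \cite{IL} and on the modulus of continuity estimates of Andrews and Clutterbuck \cite{AC}. As in Andrews \cite{A} and Brendle \cite{B}, a positive term is gained by moving the two points independently. The search for a ball satisfying \eqref{Eq:Quiet} is modeled on Schoen's analysis of isolated blow-up points \cite{S}, although we take no blow-up limit.

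The paper is organized as follows. Section \ref{Sec:SMP} contains the inequalities satisfied at a maximum of the two-point function and the proof of Theorem \ref{Thm:SMP}. Theorem \ref{Thm:Liouville} is proved in Section \ref{Sec:Liou}.

\section{The two-point function and the strong maximum principle}\label{Sec:SMP}

An \emph{outer normal} at $x\in\partial\Omega$ is a unit vector $\nu$ with $(x-z)\cdot\nu\ge0$ for all $z\in\bO$. This inequality is strict when $z\in\Omega$. A vector $P$ \emph{points out of $\Omega$} at $x$ if $P\cdot\nu>0$ for every outer normal $\nu$ at $x$. We fix a point $o\in\Omega$, so that $x-o$ points out of $\Omega$ at every $x\in\partial\Omega$.

For a symmetric matrix $M$ we write $f(M)=f(\lambda(M))$ and $M[\xi]=\xi^TM\xi$, and $|M|$ is the operator norm.

\begin{definition}[Viscosity solutions]\label{Def:Sol}
A positive, locally Lipschitz function $u$ on $\bO$ is a solution of \eqref{Eq:Main} if the following hold for all $C^2$ functions $\phi$.
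\begin{enumerate}[(a)]
\item If $\phi$ touches $u$ from below at $x\in\Omega$, then $\lambda(A^\phi)\in\overline\Gamma$ and $f(A^\phi)\ge u^{p-\frac{n+2}{n-2}}$ at $x$.
\item If $\phi$ touches $u$ from above at $x\in\Omega$, then $\lambda(A^\phi)\notin\Gamma$ or $f(A^\phi)\le u^{p-\frac{n+2}{n-2}}$ at $x$.
\item If $\nabla\phi(x)$ points out of $\Omega$ at $x\in\partial\Omega$, then neither $u-\phi$ nor $-u-\phi$ has a local maximum relative to $\bO$ at $x$.
\end{enumerate}
\end{definition}

Condition (c) holds if $u\in C^1(\bO)$ and $\nabla u\cdot\nu=0$ for all outer normals. It is unchanged if $u$ is replaced by $\psi:=\ln w$. With $\beta=\frac12(n+2-p(n-2))\in[0,2)$, the equation reads
\[
f\big(e^{2\psi}(\nabla^2\psi+\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2I)\big)=w^\beta .
\]
For $L>0$, the function $L^{2/(2-\beta)}w(\cdot/L)$ solves the same problem in $L\Omega$. This rescaling divides $q$ and $Q$ by $L$.

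For a pair $(x,y)$ of distinct points of $\bO$ we put
\[
\rho=|x-y|,\qquad \tau=\Big(\frac{w(y)}{w(x)}\Big)^{\frac12}=\Big(\frac{u(x)}{u(y)}\Big)^{\frac1{n-2}},\qquad s=\tau-\frac1\tau .
\]
Then $q=s/\rho$ and $\psi(y)-\psi(x)=\omega(s)$, where $\omega(s)=2\operatorname{arcsinh}(s/2)$. We also write $S_r(x)=\bO\cap\partial B_r(x)$.

We use some standard consequences of \eqref{Eq:f1}--\eqref{Eq:f3} (see e.g.\ \cite{CNS}). In $\Gamma$ one has $f(\lambda)\le\frac2n\sum\lambda_i$ and $\sum f_i\ge2$, and $f_i\ge f_j$ whenever $\lambda_i\le\lambda_j$. If $\lambda(M)\in\Gamma$, then the derivative $Df(M)$ is diagonal, with entries $f_i$, in any orthonormal eigenbasis of $M$, and
\begin{equation}\label{Eq:Concave}
\tr(Df(M)M)=f(M),\qquad \tr(Df(M)N)\ge f(N)\quad\text{if }\lambda(N)\in\overline\Gamma .
\end{equation}

We begin with two elementary lemmas.

\begin{lemma}\label{Lem:Super}
Let $u$ be a solution of \eqref{Eq:Main}.
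\begin{enumerate}[(i)]
\item $\Omega$ is unbounded. In particular $S_r(x)\neq\emptyset$ for $x\in\bO$ and $r>0$.
\item Let $v=\sum_{i=1}^2a_i|\cdot-z_i|^{2-n}$ with $a_i\ge0$ and $z_i\in\bO$. If $u\ge v$ on $S_{r_1}(z_1)\cup S_{r_2}(z_2)$, then $u\ge v$ on $\bO\setminus(B_{r_1}(z_1)\cup B_{r_2}(z_2))$.
\item If $|x-y|\ge r$, there is $y'\in S_r(x)$ with $\tau(x,y')\ge r\,\tau(x,y)/|x-y|$.
\item $Q$ is positive and locally bounded on $\bO$. If $Q(x)\le1$, then $u(x)\le C_0=C_0(n,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_n=\frac{n(n-2)}4$. Since $f(M)\le\frac2n\tr M$, any $\phi$ touching $u$ from below at a point of $\Omega$ satisfies $-\Delta\phi\ge c_nu^p$ there.

Let $U$ be a bounded, relatively open subset of $\bO$. Let $v$ be $C^2$ near $\overline U$, with $-\Delta v<c_nu^p$ on $\overline U$ and $\nabla v\cdot\nu\le0$ for all outer normals at points of $U\cap\partial\Omega$. For small $\eps>0$, the function $u-v+\eps|\cdot-o|^2$ has no minimum point in $U\cap\Omega$ by the preceding remark, and none in $U\cap\partial\Omega$ by Definition \ref{Def:Sol}(c). Hence $u-v$ attains its minimum over $\overline U$ on $\overline U\setminus U$.

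Taking $v=0$ and $U=\bO$ gives (i). Assertion (ii) follows by truncating with large balls, since $u>0$ and $v\to0$ at infinity. Assertion (iii) is (ii) with a single pole at $x$.

Let $m=\min_{S_1(x)}u$, which is also the minimum of $u$ over $\bO\cap\overline{B_1(x)}$. Comparison with $v=a(1-|\cdot-x|^2)$, where $2na<c_nm^p$, gives $u(x)\ge m+\frac{n-2}8m^p$. Thus $Q(x)>0$. If $Q(x)\le1$, then $\tau\le2$ on $S_1(x)$, so $m\ge2^{2-n}u(x)$ and $u(x)^{p-1}\le C(n,p)$. Finally, $q$ is locally bounded for $\rho\le1$ because $\psi$ is locally Lipschitz, and $q\le\max_{S_1(x)}\tau$ for $\rho\ge1$ by (iii).
\end{proof}

\begin{lemma}\label{Lem:Structure}
For a symmetric matrix $Z$ with $\lambda(I+Z)\in\Gamma$, let
\[
F=\frac{Df(I+Z)}{\tr Df(I+Z)},\qquad E=\min\{1,\tr(FZ^2)\}.
\]
\begin{enumerate}[(i)]
\item $F\ge(\eps_0-E)I$, where $\eps_0=c_0/(8n)$. In particular, $Z\to0$ if $E\to0$.
\item If $f(I+Z)\le1$, then $E\ge\frac14$.
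\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1\le\dots\le z_n$ be the eigenvalues of $Z$. The corresponding eigenvalues of $F$ satisfy $F_1\ge\dots\ge F_n>0$ and $F_1\ge\frac1n$. For (i) we may assume $E\le\frac1{4n}$. Then $|z_1|\le\frac12$, so $I+Z>0$, and \eqref{Eq:f4} gives
\[
2F_n+2E\ge F_n(1+z_n)^2\ge c_0F_1(1+z_1)^2\ge\frac{c_0}{4n}.
\]
For (ii), \eqref{Eq:Concave} and $\sum f_i\ge2$ give $\tr(F(I+Z))\le\frac12$. So $\tr(FZ)\le-\frac12$, and the Cauchy--Schwarz inequality applies.
\end{proof}

\subsection{Inequalities at a contact pair}

Consider test functions
\[
G(x,y)=\Lambda(x)\,g(|x-y|)+\varphi(y),
\]
where $\Lambda$, $g$ and $\varphi$ are $C^2$. We call a pair of distinct points $(x,y)$ a \emph{contact pair} for $(\Lambda,g,\varphi)$ if
\begin{itemize}
\item $s-G$ has a local maximum equal to $0$ at $(x,y)$, relative to $\bO\times\bO$;
\item $\nabla\Lambda(x)$ points out of $\Omega$ in case $x\in\partial\Omega$;
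\item $\nabla\varphi(y)\cdot\nu\ge0$ for all outer normals $\nu$ at $y$ in case $y\in\partial\Omega$.
\end{itemize}
At such a pair we write
\[
e=\frac{y-x}\rho,\quad O=I-2e\otimes e,\quad b=\Lambda g',\quad \kappa=\frac{s}{b\rho},\quad \alpha=b\,\frac{2w(x)w(y)}{w(x)+w(y)} .
\]
The positive and negative parts of a number $a$ are $a_\pm=\max\{\pm a,0\}$.

\begin{proposition}\label{Prop:Key}
Let $R\ge1$ and $0<\delta\le1$. Let $(x,y)$ be a contact pair at which $\rho\le R$ and
\[
\tfrac18\le\Lambda\le2,\quad \tfrac g\rho,\,g',\,\kappa\in[\tfrac12,2],\quad |g''|\le1,\quad |\nabla\varphi|\le1,\quad |\nabla\Lambda|+|\nabla^2\Lambda|\le\delta .
\]
Let $\vartheta$ be either $w(x)^\beta$ or $w(y)^\beta$. Then there is a symmetric matrix $Z$ with
\begin{equation}\label{Eq:Level}
\lambda(I+Z)\in\Gamma,\qquad \alpha^2f(I+Z)=2\vartheta,
\end{equation}
such that, with $F$ and $E$ as in Lemma \ref{Lem:Structure},
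\begin{multline}\label{Eq:R}
\rho E+(1-\kappa)_+\,\rho\,(1-F[e])+(g'')_-F[e]\\
\le C\big((\kappa-1)_+\,\rho+(g'')_++\delta+|\nabla\varphi|\big)+C'\tr(OFO\,\nabla^2\varphi).
\end{multline}
If $\varphi$ is constant and $g''\le0$, then also
\begin{equation}\label{Eq:P}
E\le C\big(F[e]+(\kappa-1)_++\delta\big).
\end{equation}
Here $C$ depends only on $n$ and $R$, and $C^{-1}\le C'\le C$.
\end{proposition}

\begin{proof}
Put $H=\omega(G)$, so that $\psi(y)-\psi(x)-H(x,y)$ has a local maximum at the pair. Let
\[
\gamma=\frac12\Big(\tau+\frac1\tau\Big),\qquad t=\frac s{2\gamma}\in(0,1).
\]
Then $\tau^2=\frac{1+t}{1-t}$, $\omega'(s)=\frac1\gamma$ and $\omega''(s)=-\frac t{2\gamma^2}$. By the hypotheses, $1\le\tau,\gamma\le C$, $\frac1{16}\le b\le4$, and both $s$ and $t$ are comparable to $\rho$. Set
\[
P_x=-\nabla_xH=\frac{be-g\nabla\Lambda}\gamma,\qquad P_y=\nabla_yH=\frac{be+\nabla\varphi}\gamma .
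\]
If $x\in\partial\Omega$, then $\nabla_xH$ points out of $\Omega$, contrary to Definition \ref{Def:Sol}(c). So $x\in\Omega$. If $y\in\partial\Omega$, then $\nabla_yH$ now points out of $\Omega$, so $y\in\Omega$ as well.

\step{1} We derive an algebraic identity.

Given symmetric matrices $M_x$ and $M_y$, let
\[
A_x=w(x)^2\big(M_x+P_x\otimes P_x-\tfrac12|P_x|^2I\big),\qquad X=2\alpha^{-2}A_x-I,
\]
and define $A_y$ and $Y$ in the same way at $y$. For $\xi,\eta\in\RR^n$ put $\xi'=\xi/\tau$, $\eta'=\tau\eta$ and $d=\eta'-\xi'$. The subscripts $1$ and $\perp$ denote components along and orthogonal to $e$. We claim that
\begin{equation}\label{Eq:Id}
\frac{2\gamma^2}{b^2}\Big(M_y[\eta']-M_x[\xi']-\nabla^2H[(\xi',\eta')]\Big)=Y[\eta]-X[\xi]-\mathcal B(\xi,\eta),
\end{equation}
where
\begin{multline*}
\mathcal B(\xi,\eta)=\frac1t|\eta_\perp-\xi_\perp|^2+t(\eta_1+\xi_1)^2\\
+\frac{\kappa-1}t|d_\perp|^2+\frac{2\gamma}{b^2}\big(\Lambda g''d_1^2+\nabla^2\varphi[\eta']\big)+\mathcal R .
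\end{multline*}
The remainder $\mathcal R$ vanishes if $\Lambda$ and $\varphi$ are constant, and in general
\begin{equation}\label{Eq:Rem}
|\mathcal R|\le C\delta|d_1||\xi|+C(\delta\rho+|\nabla\varphi|)(|\xi|^2+|\eta|^2).
\end{equation}

Indeed,
\begin{multline*}
\nabla^2H[(\xi',\eta')]=\frac1\gamma\Big(\Lambda g''d_1^2+\frac b\rho|d_\perp|^2+2g'd_1\nabla\Lambda\cdot\xi'+g\nabla^2\Lambda[\xi']+\nabla^2\varphi[\eta']\Big)\\
-\frac t2(P_y\cdot\eta'-P_x\cdot\xi')^2 .
\end{multline*}
We put into $\mathcal R$ the terms containing derivatives of $\Lambda$, together with the errors made by replacing $P_x$ and $P_y$ by $be/\gamma$. Since $\alpha^2=w(x)w(y)b^2/\gamma^2$, we have, up to such errors,
\[
Y[\eta]+|\eta|^2=\frac{2\gamma^2}{b^2}M_y[\eta']+(\eta_1')^2-|\eta_\perp'|^2,
\]
and likewise for $X$. Now \eqref{Eq:Id} follows from $\frac{2\gamma}{b\rho}=\frac\kappa t$ and the identities
\begin{align*}
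\tfrac1t|d_\perp|^2-|\eta'_\perp|^2+|\xi'_\perp|^2&=\tfrac1t|\eta_\perp-\xi_\perp|^2+|\eta_\perp|^2-|\xi_\perp|^2,\\
-td_1^2+(\eta_1')^2-(\xi_1')^2&=t(\eta_1+\xi_1)^2+\eta_1^2-\xi_1^2,
\end{align*}
which hold because $\tau^2=\frac{1+t}{1-t}$.

\step{2} We choose $Z$.

The theorem on sums \cite[Theorem 3.2]{CIL} provides, for every $\eps>0$, matrices $M_x$ and $M_y$ with the following properties. The pair $(P_y,M_y)$ is a limiting superjet of $\psi$ at $y$, the pair $(P_x,M_x)$ is a limiting subjet of $\psi$ at $x$, and
\[
\operatorname{diag}(-M_x,M_y)\le\nabla^2H+\eps(\nabla^2H)^2 .
\]
For small $\eps$ the last term can be absorbed into $\mathcal R$ without affecting \eqref{Eq:Rem}. Thus
\begin{equation}\label{Eq:Master}
Y[\eta]-X[\xi]\le\mathcal B(\xi,\eta)\quad\text{for all }\xi,\eta\in\RR^n .
\end{equation}
By the equation, $\lambda(A_y)\in\overline\Gamma$ and $f(A_y)\ge w(y)^\beta\ge\vartheta$. Also, either $\lambda(A_x)\notin\Gamma$ or $f(A_x)\le w(x)^\beta\le\vartheta$.

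Let $\zeta^1,\dots,\zeta^n$ be an orthonormal eigenbasis of $X$, with eigenvalues $X_i$. Taking $\eta=0$ in \eqref{Eq:Master} gives $X_i\ge-C/t$. Let $h=\theta_0t$, where $\theta_0=\theta_0(n,R)\in(0,1)$ is small. In particular $hX_i\ge-\frac14$. Let $\hat X$ have the eigenvectors $\zeta^i$ and the eigenvalues $\hat X_i=X_i/(1+hX_i)$. Since $\hat X\le X$, there is $\varsigma\ge0$ such that $Z=\hat X+\varsigma I$ satisfies \eqref{Eq:Level}.

The matrix $F$ is diagonal in the basis $\zeta^i$, with entries $F_i$. Since $f(I+Y)\ge f(I+Z)$, \eqref{Eq:Concave} gives, for every orthogonal matrix $T$,
\begin{equation}\label{Eq:Sep}
\sum_iF_i\,Y[T\zeta^i]\ge\tr(FZ)=\varsigma+\sum_iF_i\hat X_i .
\end{equation}
Put $\xi^i=\zeta^i/(1+2hX_i)$ and $v^i=\xi^i-\zeta^i$. Then $|v^i|\le1$ and $0<1+h\hat X_i<2$, and
\[
X[\xi^i]+\frac{|v^i|^2}{2h}=\frac{X_i}{1+2hX_i}=\frac{\hat X_i}{1+h\hat X_i}\le\hat X_i-\frac h2\hat X_i^2 .
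\]
Combining this with \eqref{Eq:Master} and \eqref{Eq:Sep}, we obtain
\begin{equation}\label{Eq:Sum}
\frac{\theta_0tE}4\le\varsigma+\frac h2\sum_iF_i\hat X_i^2\le\sum_iF_i\Big(\mathcal B(\xi^i,T\zeta^i)-\frac{|v^i|^2}{2\theta_0t}\Big).
\end{equation}
The first inequality is clear if $\varsigma\ge1$. Otherwise it follows from $\tr(FZ^2)\le2\sum F_i\hat X_i^2+2\varsigma$.

\step{3} We take $T=O$ and then $T=I$.

We drop the index $i$. The constants in the next two estimates for $\mathcal B$ do not depend on $\theta_0$.

For $\eta=O\zeta$, the first two terms of $\mathcal B$ add up to at most $|v|^2/t$, and
\[
d_\perp=s\zeta_\perp-v_\perp/\tau,\qquad d_1=-2\gamma\zeta_1-v_1/\tau .
\]
Using $|a+a'|^2\ge\frac12|a|^2-|a'|^2$ in the terms with a negative coefficient, we get
\begin{multline*}
\mathcal B(\xi,O\zeta)\le\frac{C|v|^2}t-\frac1C\big((1-\kappa)_+\,t\,|\zeta_\perp|^2+(g'')_-\zeta_1^2\big)\\
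+C\big((\kappa-1)_+\,t+(g'')_++\delta+|\nabla\varphi|\big)+\frac{2\gamma\tau^2}{b^2}\nabla^2\varphi[O\zeta].
\end{multline*}
For $\eta=\zeta$ we have $d=s\zeta-v/\tau$. If $\varphi$ is constant and $g''\le0$, then, since $\delta|v|\le\delta t+|v|^2/t$,
\[
\mathcal B(\xi,\zeta)\le\frac{C|v|^2}t+Ct\big(\zeta_1^2+(\kappa-1)_++\delta\big).
\]
Fix $\theta_0$ so small that the terms $C|v|^2/t$ are absorbed in \eqref{Eq:Sum}. As $\sum F_i=1$ and $\sum F_i(\zeta^i_1)^2=F[e]$, this gives \eqref{Eq:R} and \eqref{Eq:P}.
\end{proof}

We say that $(x,y)$ is a \emph{$\delta$-contact pair for $g$} if it is a contact pair for some $(\Lambda,g,\varphi)$ such that $\varphi$ is a constant $\mu$ and, at the pair,
\[
\tfrac18\le\Lambda\le2,\qquad |\nabla\Lambda|+|\nabla^2\Lambda|\le\delta,\qquad 0\le\mu\le\delta\rho .
\]
If moreover $g'\ge\frac12$, then
\begin{equation}\label{Eq:kappa}
0\le\kappa-\frac g{\rho g'}\le16\delta .
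\end{equation}
The next lemma produces such pairs.

\begin{lemma}\label{Lem:Max}
Let $B$ be an open ball, let $J$ be $[0,R]$ or $[2,R]$, and let $g\in C^2(J)$ satisfy $\rho/2\le g\le2\rho$. Let $\Phi$ be a positive multiple of $|\cdot-z|^2$, where $z\in\Omega$, with $|\nabla\Phi|+|\nabla^2\Phi|\le\delta$ on $\overline B$. Let
\[
\mathcal P=\{(x,y)\in\bO\times\bO:\ x\in\overline B,\ 0<\rho\in J\},\qquad \ell=\sup_{\mathcal P}\Big(\frac s{g(\rho)}-\Phi(x)\Big).
\]
Suppose that $s/g\le2$ on $\mathcal P$ and $\ell>\frac18$. Then there is a maximizing sequence $(x_j,y_j)$ for $\ell$ such that, for each $j$, either $x_j\in\partial B$, or $\rho_j\in\partial J$, or $(x_j,y_j)$ is a $\delta$-contact pair for $g$.
\end{lemma}

\begin{proof}
Take $\ell_j<\ell$ with $\ell_j\to\ell$, $\ell_j\ge\frac18$ and $\ell-\ell_j\le\delta/2$. The function $s-(\ell_j+\Phi(x))g(\rho)$ extends continuously to the compact set $\overline{\mathcal P}$ and vanishes at points of the diagonal. Hence it attains a positive maximum $\mu_j$ at some $(x_j,y_j)\in\mathcal P$. There we have $\ell_j<s/g-\Phi\le\ell$, so that $\mu_j\le(\ell-\ell_j)g\le\delta\rho_j$. Take $\Lambda=\ell_j+\Phi$ and $\varphi=\mu_j$.
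\end{proof}

We use two barriers. The first is for short distances. The second, for long distances, is
\[
g_\eps(\rho)=\rho-\eps-\frac\eps\rho,\qquad \rho\ge2,\quad 0<\eps\le\tfrac1{10}.
\]
Note that $(1-\eps)\rho\le g_\eps\le\rho$.

\begin{lemma}\label{Lem:Barrier}
Let $R\ge2$ and $0<\theta,\eps\le\frac1{10}$.
\begin{enumerate}[(i)]
\item There exist $\delta>0$ and $g\in C^2([0,R])$ with $(1-\theta)\rho\le g\le\rho$, such that there is no $\delta$-contact pair for $g$ with $\rho<R$.
\item There exists $\delta>0$ such that there is no $\delta$-contact pair for $g_\eps$ with $2<\rho<R$.
\item There exist $r=r(\eps)\ge2$ and $\varkappa=\varkappa(\eps)>1$ with the following property. If $|x-y|\ge2r$ and $q(x,y)\ge\frac18$, then for some $y'\in S_r(x)$,
\[
\frac{s(x,y')}{g_\eps(r)}\ge\varkappa\,\frac{s(x,y)}{g_\eps(|x-y|)} .
\]
\end{enumerate}
The choices of $g$ and $\delta$ do not depend on $\Omega$ or $u$.
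\end{lemma}

\begin{proof}
(i) Let $g=\rho-\eps_1(e^{N\rho}-1)$, with $N\ge1$ and $\eps_1N^2e^{NR}\le\theta$. Then $g''=-\eps_1N^2e^{N\rho}$. At a $\delta$-contact pair, \eqref{Eq:kappa} gives $0\le\kappa-1\le2\eps_1Ne^{N\rho}+16\delta$. By \eqref{Eq:R} and \eqref{Eq:P},
\[
F[e]\le C\Big(\frac1N+\frac\delta{\eps_1}\Big),\qquad E\le C\big(F[e]+\eps_1Ne^{NR}+\delta\big).
\]
Choosing $N$ large, then $\eps_1$ small, and then $\delta$ small, we get $F[e]+E<\eps_0$. This contradicts Lemma \ref{Lem:Structure}(i).

(ii) Here $g_\eps''\le-2\eps R^{-3}$, and $1-\kappa\ge\frac\eps{2R}-16\delta$ by \eqref{Eq:kappa}. For small $\delta$, the left side of \eqref{Eq:R} is at least $\eps/(4R^3)$, while the right side is $C\delta$.

(iii) Let $y'$ be given by Lemma \ref{Lem:Super}(iii). Then $\tau(x,y')\ge r\tau(x,y)/|x-y|\ge r/8$, so $s(x,y')\ge(1-64r^{-2})\tau(x,y')$. Since $s(x,y)\le\tau(x,y)$, the inequality holds with
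\[
\varkappa=\frac{(1-64r^{-2})\big(1-\frac\eps{2r}-\frac\eps{4r^2}\big)}{1-\frac\eps r}=1+\frac\eps{2r}+O(r^{-2}).
\]
This exceeds $1$ when $r$ is large.
\end{proof}

\subsection{Proof of the strong maximum principle}

\begin{proof}[Proof of Theorem \ref{Thm:SMP}]
Let $D=\bO\cap\overline B$. After rescaling, $\sup_DQ=1$, so that
\[
s(x,y)\le|x-y|\quad\text{for all }x\in D,\ y\in\bO .
\]
Call $(x,y)$ \emph{extremal} if $x\in D$ and $q(x,y)=1$. In that case $x\in B$, by \eqref{Eq:Quiet}.

\step{1} We show that there is an extremal pair.

Suppose not. By compactness and \eqref{Eq:Quiet}, there is $\ell_0\in[\frac12,1)$ such that $q(x,y)\le\ell_0$ whenever $x\in D$ and either $\rho=2$ or $x\in\partial B$. Let $\Phi=\delta'|\cdot-o|^2$, with $\delta'>0$ small.

Apply Lemma \ref{Lem:Max} with $J=[0,2]$ and with $g$ from Lemma \ref{Lem:Barrier}(i). As there are no $\delta$-contact pairs, $\ell\le\ell_0/(1-\theta)$. Letting $\delta'\to0$ and then $\theta\to0$, we find that $q\le\ell_0$ for $x\in D$ and $\rho\le2$. Therefore the supremum of $q$ over $x\in D$, $\rho>2$ equals $1$.

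Now fix $\eps\le\frac1{10}$ with $\ell_0<1-\eps$, and let $r=r(\eps)$. Apply Lemma \ref{Lem:Max} with $J=[2,3r]$ and $g=g_\eps$. By Lemma \ref{Lem:Barrier}(iii), for small $\delta'$,
\[
\ell\ge1-\max_D\Phi>\frac{\ell_0}{1-\eps}.
\]
So, for large $j$, we have $x_j\notin\partial B$ and $\rho_j\ne2$. Lemma \ref{Lem:Barrier}(iii) also gives $\rho_j<2r$ for large $j$. Thus $(x_j,y_j)$ is a $\delta$-contact pair, contrary to Lemma \ref{Lem:Barrier}(ii).

\step{2} We show that $\beta=0$, i.e.\ $p=\frac{n+2}{n-2}$, and that every extremal pair satisfies
\begin{equation}\label{Eq:Values}
w(y)=\frac{1+\tau^2}2,\qquad w(x)=\frac{1+\tau^{-2}}2,\qquad \rho=\tau-\frac1\tau .
\end{equation}

Let $(\bar x,\bar y)$ be extremal. For small $\eps>0$, put $\Lambda=1+\eps|\cdot-\bar x|^2+\eps^2|\cdot-o|^2$ and maximize
\[
s(x,y)-\Lambda(x)|x-y|-\eps|y-\bar y|^2
\]
over a small compact neighborhood of $(\bar x,\bar y)$ in $D\times\bO$. The maximum value $\mu$ lies in $[-C\eps^2,0]$. Hence the maximum points tend to $(\bar x,\bar y)$ as $\eps\to0$. They are contact pairs for $\Lambda$, $g(\rho)=\rho$ and $\varphi=\mu+\eps|\cdot-\bar y|^2$, and $b,\kappa\to1$.

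By \eqref{Eq:R}, $E\to0$, and so $Z\to0$. Since $f(I)=2$, \eqref{Eq:Level} with both choices of $\vartheta$ yields
\[
\Big(\frac{2w(\bar x)w(\bar y)}{w(\bar x)+w(\bar y)}\Big)^2=w(\bar x)^\beta=w(\bar y)^\beta .
\]
As $w(\bar y)>w(\bar x)$, it follows that $\beta=0$ and $w(\bar x)^{-1}+w(\bar y)^{-1}=2$. This gives \eqref{Eq:Values}.

We also record the following fact about an extremal pair $(x,y)$:
\begin{equation}\label{Eq:Segment}
\text{if the segment $[x,y]$ meets $\Omega$, then $x,y\in\Omega$.}
\end{equation}
Indeed, if $y\in\partial\Omega$, then $y-x$ points out of $\Omega$ at $y$, while $\psi-\omega(|\cdot-x|)$ has a maximum at $y$. This contradicts Definition \ref{Def:Sol}(c). The same argument applies at $x$.

\step{3} Let $W=\{y\in\bO:w(y)>1\}$, and let $\mathcal E$ be the set of those $y$ for which $(x,y)$ is extremal for some $x$. We show that $\mathcal E$ is relatively open and closed in $W$.

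By \eqref{Eq:Values}, $\mathcal E\subset W$, and for an extremal pair $\rho$ is a positive continuous function of $w(y)$. Since $D$ is compact, $\mathcal E$ is closed in $W$.

Suppose that some point of $\mathcal E$ is not a relative interior point. Close to it we can find $z\in\Omega\setminus\mathcal E$ such that $r_0=\operatorname{dist}(z,\mathcal E)$ is positive and attained, and $\bO\cap\overline{B_{2r_0}(z)}\subset W$. Choose $\rho_0>0$ such that $\rho\ge2\rho_0$ for all extremal pairs with $|y-z|\le2r_0$. For $N\ge1$ let
\[
\chi(y)=e^{-N|y-z|^2}-e^{-Nr_0^2},\qquad \Lambda=1+\eps^2|\cdot-o|^2 .
\]
We maximize $s-\Lambda(x)\rho+\eps\chi(y)$ over $x\in D$, $y\in\bO\cap\overline{B_{2r_0}(z)}$ and $\rho\ge\rho_0$.

The maximum value $\mu$ is at least $-C\eps^2$. So any limit of maximum points as $\eps\to0$ is an extremal pair with $\chi(y)\ge0$, and hence with $|y-z|=r_0$. For small $\eps$, the maximum points are therefore contact pairs for $\Lambda$, $g(\rho)=\rho$ and $\varphi=\mu-\eps\chi$. They satisfy $\kappa=q/\Lambda\le1$ and $\kappa\to1$.

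By \eqref{Eq:R}, $E\to0$, so that $F\ge\frac{\eps_0}2I$ by Lemma \ref{Lem:Structure}(i). Using \eqref{Eq:R} once more, with $\delta=C\eps^2$, we get for small $\eps$
\[
0\le C\eps^2+\eps e^{-N|y-z|^2}\big(CN-C^{-1}\eps_0r_0^2N^2\big),
\]
where $C$ does not depend on $N$ or $\eps$. This fails if $N$ is fixed large and $\eps\to0$.

\step{4} We show that, near each point of $\mathcal E\cap\Omega$, $w=\frac12(1+|\cdot-x_0|^2)$ for some $x_0\in\RR^n$.

Let $B'\subset\mathcal E\cap\Omega$ be a small ball. For each $y\in B'$, with $(x,y)$ extremal, the function $w(x)\exp\omega(|\cdot-x|)$ touches $w$ from above at $y$. The Hessians of these functions are uniformly bounded on $B'$, so $w$ is semi-concave in $B'$. It is also subharmonic, because $w\Delta w\ge\tr A^u\ge0$ in the viscosity sense. Hence $w\in C^{1,1}(B')$. Consequently the equation holds at almost every point of $B'$ (see \cite[Lemma 2.5]{LNW}).

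Let $y\in B'$ be a point where $\psi$ is twice differentiable and the equation holds, and let $(x,y)$ be extremal. Then $x\in\Omega$ by \eqref{Eq:Segment}. We use the notation of Proposition \ref{Prop:Key} with $G=\rho$ and $M_y=\nabla^2\psi(y)$. Thus $b=\kappa=\alpha=1$, $\nabla\psi(y)=e/\gamma$ and $f(\frac12(I+Y))=1$.

For any matrix $T$ and small $\xi'$,
\[
\psi(x+\xi')\ge\psi(y+T\xi')-H(x+\xi',y+T\xi'),
\]
with equality at $\xi'=0$. Expanding the right side gives a subjet $(P_x,M_x)$ of $\psi$ at $x$ for which the left side of \eqref{Eq:Id} vanishes when $\eta'=T\xi'$. For such $\xi$ and $\eta$,
\[
X[\xi]=Y[\eta]-\mathcal B(\xi,\eta)\ge Y[\eta]-\frac1t|\eta-O\xi|^2 .
\]
Choose $T$ so that $\eta=(I+\eps Y)O\xi$. For small $\eps>0$ we get $OXO\ge Y+\eps Y^2$. If $Y\ne0$, then \eqref{Eq:f3} gives $\lambda(A_x)\in\Gamma$ and $f(A_x)>1$, contrary to the equation at $x$. So $Y=0$, that is, $A^u(y)=\frac12I$.

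By \eqref{Eq:Values} we also have
\begin{equation}\label{Eq:Grad}
\nabla w(y)=\frac{w(y)}\gamma\,e=\tau e,\qquad |\nabla w(y)|^2=2w(y)-1 ,
\end{equation}
and this holds at every point of $B'$. Therefore $\nabla^2w=I$ almost everywhere in $B'$. Together with \eqref{Eq:Grad}, this proves the claim.

\step{5} We conclude the proof.

By Steps 1 and 3, $\mathcal E$ contains a connected component $V$ of $W\cap\Omega$. By Step 4, after a translation, $w=\frac12(1+|y|^2)$ on $V$. Thus $V$ is relatively open and closed in $\Omega\cap\{|y|>1\}$. Write $y^*=y/|y|^2$. If $y\in V$ and $(x,y)$ is extremal, then \eqref{Eq:Values}, \eqref{Eq:Segment} and \eqref{Eq:Grad} give
\[
x=y^*\in\Omega,\qquad w(y^*)=\tfrac12(1+|y^*|^2).
\]
By convexity, $y/|y|\in\Omega$.

Let $y'\in\overline V$ lie on the ray from $0$ through a point $y\in V$, with $|y'|>1$, and suppose that $y'$ is a limit of points of $V$ on this ray. Then $(y'^*,y')$ is extremal by continuity, and its segment contains $y/|y|$. So $y'\in\Omega$ by \eqref{Eq:Segment}, and hence $y'\in V$. It follows that $V=\mathcal C\cap\{|y|>1\}$ for an open cone $\mathcal C\subset\Omega\setminus\{0\}$, and that $w=\frac12(1+|y|^2)$ on $\mathcal C$.

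Finally, let $y\in\overline{\mathcal C}\cap\Omega$ with $y\ne0$. The open ray through $y$ lies in $\bO$ and contains a point of $\Omega$, so it lies in $\Omega$. Hence $2y/|y|\in\overline V\cap\Omega$, which gives $2y/|y|\in V$ and $y\in\mathcal C$. Thus $\mathcal C$ is open and closed in the connected set $\Omega\setminus\{0\}$, and the two sets coincide. Undoing the translation and the rescaling, we obtain \eqref{Eq:Bubble}.
\end{proof}

\section{Proof of the Liouville theorem}\label{Sec:Liou}

It remains to find a ball satisfying \eqref{Eq:Quiet}. We first show that $u$ cannot be small at a point where $Q$ is comparable to its supremum over a large ball. In this section, all constants depend only on $n$, $p$ and $(f,\Gamma)$.

\begin{lemma}\label{Lem:Mass}
There exist $K_1,c_1>0$ with the following property. If $u$ solves \eqref{Eq:Main}, $z\in\bO$, $Q(z)\ge\frac15$ and $Q\le1$ on $\bO\cap B_{K_1}(z)$, then $u\ge c_1$ on $\bO\cap\overline{B_1(z)}$.
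\end{lemma}

\begin{proof}
Fix $\chi\in C^2([0,\infty))$ with $\chi=\rho^2/2$ on $[0,1]$ and $\chi=1+1/\rho$ on $[2,\infty)$. Let $g=\rho-\eps\chi$, so that $g=g_\eps$ on $[2,\infty)$. The functions $g/\rho-1$, $g'-1$ and $g''$ are uniformly $O(\eps)$. We may assume that $|g/\rho-1|\le\frac1{100}$.

\step{1} We show that, if $\eps$ is small and $\delta\le\eps^2$, then every $\delta$-contact pair for $g$ with $\rho\le2$ satisfies $w(x)^{2-\beta}\le512$.

We apply Proposition \ref{Prop:Key} with $R=2$ and $\vartheta=w(x)^\beta$. By \eqref{Eq:kappa}, $|\kappa-1|\le C\eps$. Suppose that $\alpha^2\ge2\vartheta$. Then $E\ge\frac14$ by \eqref{Eq:Level} and Lemma \ref{Lem:Structure}(ii).

If $\rho\ge1$, then \eqref{Eq:R} gives $\frac14\le C\eps$. If $\rho\le1$, then $g''=-\eps$, and \eqref{Eq:R} gives
\[
\frac\rho4+\eps F[e]\le C\eps\rho+C\eps^2 .
\]
Hence $F[e]\le C\eps$, and \eqref{Eq:P} gives $\frac14\le C\eps$ again. Both cases are impossible for small $\eps$. So $\alpha^2<2w(x)^\beta$, and the claim follows from $\alpha\ge w(x)/16$.

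\step{2} We find such a pair near $z$.

Fix $\eps$ as in Step 1 and let $r=r(\eps)$. Take $\delta\le\eps^2$ as in Lemma \ref{Lem:Barrier}(ii) with $R=3r$. Put $K=\max\{10,4/\delta\}$ and $K_1=K+2$. Choose $z'\in\Omega\cap B_1(z)$, and apply Lemma \ref{Lem:Max} with
\[
B=B_K(z'),\qquad J=[0,3r],\qquad \Phi=K^{-2}|\cdot-z'|^2 .
\]
Since $Q(z)\ge\frac15$ and $\Phi(z)\le\frac1{100}$, Lemma \ref{Lem:Barrier}(iii) shows that $\ell>\frac16$. For $x\in\partial B$ we have $s/g-\Phi\le\frac1{50}$. So, for large $j$, $x_j\in B$, and $\rho_j<2r$ by Lemma \ref{Lem:Barrier}(iii).

Thus $(x_j,y_j)$ is a $\delta$-contact pair for $g$, and $\rho_j\le2$ by Lemma \ref{Lem:Barrier}(ii). By Step 1, $w(x_j)\le C$. Finally, $\psi$ is $1$-Lipschitz on $\bO\cap B_{K_1}(z)$, because $Q\le1$ there and $\omega(s)\le s$ for $s\ge0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Liouville}]
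The functions \eqref{Eq:Bubble} satisfy $A^u=\frac12I$, and they satisfy the Neumann condition in any convex cone with vertex $x_0$. Conversely, let $u$ be a positive solution. By Theorem \ref{Thm:SMP}, it suffices to verify \eqref{Eq:Quiet} for some ball.

\step{1} We fix the constants and rescale.

Let $C_1=3^{n-2}C_0$, with $C_0$ from Lemma \ref{Lem:Super}. Choose successively $\theta_1\in(0,\frac12)$, then $\theta\in(0,\frac1{10}]$ and $r\ge1$, and then $d\ge r+10$, such that
\begin{gather}
2\theta_1C_1<2^{1-n}c_1,\qquad \Big(\frac1{1-\theta}+\frac3r\Big)^{2-n}\ge1-\theta_1,\label{Eq:C1}\\
(d-r)^{2-n}\le\theta_1r^{2-n},\qquad C_1(d-1)^{2-n}\le\frac{c_1}2 .\label{Eq:C2}
\end{gather}
Let $R=2d$. Take $g$ and $\delta$ from Lemma \ref{Lem:Barrier}(i) for these $R$ and $\theta$. Put $K=\max\{10,4/\delta\}$ and $K_2=K+d+K_1+2$.

As in the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, there is $z_0\in\bO$ such that $Q\le2Q(z_0)$ on $\bO\cap B_{K_2/(2Q(z_0))}(z_0)$. Indeed, otherwise we could construct a convergent sequence along which $Q$ at least doubles at each step, contrary to Lemma \ref{Lem:Super}(iv). After rescaling,
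\[
Q(z_0)=\tfrac12,\qquad Q\le1\quad\text{on }\bO\cap B_{K_2}(z_0).
\]

\step{2} We find $x_1\in\bO$ with $|x_1-z_0|\le K+1$, and $y_1\in S_R(x_1)$, such that
\begin{equation}\label{Eq:Near}
L:=q(x_1,y_1)\ge\frac13,\qquad q(x_1,y)\le\frac L{1-\theta}\quad\text{for }0<|y-x_1|\le R .
\end{equation}

Choose $z'\in\Omega\cap B_1(z_0)$ and apply Lemma \ref{Lem:Max} with $B=B_K(z')$, $J=[0,R]$ and $\Phi=K^{-2}|\cdot-z'|^2$. There is a point $y$ with $q(z_0,y)>0.49$. If $|y-z_0|>R$, then Lemma \ref{Lem:Super}(iii) gives $y'\in S_R(z_0)$ with
\[
q(z_0,y')\ge0.49-\frac1{0.49R^2}\ge0.46 .
\]
In either case $\ell\ge0.45$, whereas $s/g-\Phi\le\frac19$ for $x\in\partial B$.

Since there are no $\delta$-contact pairs, $\rho_j=R$ for large $j$. A subsequence converges to a pair $(x_1,y_1)$ at which $\ell$ is attained. Now \eqref{Eq:Near} follows from $(1-\theta)\rho\le g\le\rho$.

\step{3} We show that $Q<\frac15$ on $S_d(x_1)$.

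Let $a_1=u(x_1)L^{2-n}$. Since $\frac13\le L\le Q(x_1)\le1$, Lemmas \ref{Lem:Mass} and \ref{Lem:Super}(iv) give $c_1\le a_1\le C_1$. We have $s\le\tau$, and $\tau\le s+1$ when $s\ge0$. So \eqref{Eq:Near} and \eqref{Eq:C1} imply
\begin{equation}\label{Eq:Tail}
u(y_1)\le a_1R^{2-n},\qquad u\ge(1-\theta_1)a_1r^{2-n}\quad\text{on }S_r(x_1).
\end{equation}

Suppose that $Q(z)\ge\frac15$ for some $z\in S_d(x_1)$. By Lemma \ref{Lem:Mass}, $u\ge c_1$ on $S_1(z)$. Let
\[
v=(1-2\theta_1)a_1|\cdot-x_1|^{2-n}+\frac{c_1}2|\cdot-z|^{2-n}.
\]
By \eqref{Eq:C2} and \eqref{Eq:Tail}, $u\ge v$ on $S_r(x_1)\cup S_1(z)$. Since $d\le|y_1-z|\le2R$, Lemma \ref{Lem:Super}(ii) and \eqref{Eq:C1} give
\[
u(y_1)\ge v(y_1)\ge\big((1-2\theta_1)a_1+2^{1-n}c_1\big)R^{2-n}>a_1R^{2-n}.
\]
This contradicts \eqref{Eq:Tail}.

Since $Q(x_1)\ge\frac13$, the ball $B_d(x_1)$ satisfies \eqref{Eq:Quiet}, and Theorem \ref{Thm:SMP} completes the proof.
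\end{proof}

\begin{thebibliography}{99}

\bibitem{A} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.

\bibitem{B} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. 211 (2013), 177--190.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{Entire solutions of a fully nonlinear equation}, in Lectures on Partial Differential Equations, Int. Press, 2003, 43--60.

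\bibitem{CDGL} L. Chen, W. Dai, C. Gui and Y. Luo, \emph{Liouville theorems for $p$-Laplacian equations in convex cones without finite-energy condition}, arXiv:2605.29281.

\bibitem{CLL} B. Z. Chu, Y. Y. Li and Z. Li, \emph{On the fully nonlinear Yamabe problem with constant boundary mean curvature. I}, arXiv:2410.09683.

\bibitem{CFR} G. Ciraolo, A. Figalli and A. Roncoroni, \emph{Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones}, Geom. Funct. Anal. 30 (2020), 770--803.

\bibitem{CP} M. Clapp and F. Pacella, \emph{Existence of nonradial positive and nodal solutions to a critical Neumann problem in a cone}, arXiv:1906.09301.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

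\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{LL05} A. Li and Y. Y. Li, \emph{On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe}, Acta Math. 195 (2005), 117--154.

\bibitem{LL06} A. Li and Y. Y. Li, \emph{A fully nonlinear version of the Yamabe problem on manifolds with boundary}, J. Eur. Math. Soc. 8 (2006), 295--316.

\bibitem{JLi} J. Li, \emph{Critical $p$-Laplace equation on complete manifolds with convex boundary}, arXiv:2612.03096.

\bibitem{LNW} Y. Y. Li, L. Nguyen and B. Wang, \emph{Towards a Liouville theorem for continuous viscosity solutions to fully nonlinear elliptic equations in conformal geometry}, in Geometric Analysis, Progr. Math. 333, Birkh\"auser, 2020.

\bibitem{LPT} P.-L. Lions, F. Pacella and M. Tricarico, \emph{Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions}, Indiana Univ. Math. J. 37 (1988), 301--324.

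\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{S} R. Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, 1991, 311--320.

\bibitem{V} J. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.

\bibitem{W} W. Wei, \emph{Liouville theorem for $k$-curvature equation in half space with fully nonlinear boundary condition}, arXiv:2403.19268.

\bibitem{Crit} \emph{Half-space rigidity for critical semilinear Neumann equations on manifolds with convex boundary}, preprint, arXiv:2612.26594.

\bibitem{Sub} \emph{Liouville-type theorems for the subcritical Laplace equation on manifolds with boundary}, preprint, arXiv:2612.32661.

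\end{thebibliography}

\end{document}
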